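\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ox}{\overline{x}}

\title{A Short Proof of the Error Estimates for\\ Lyapunov Functions Computed from Noisy Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giesl, Hamzi, Rasmussen and Webster proved error estimates for an algorithm that fits a vector field to noisy samples and then computes a Lyapunov function by kernel collocation. We give a short, self-contained proof of their theorem. A resolvent identity controls the fitted field in the norm of its reproducing kernel Hilbert space, and a change of time yields an explicit function of controlled norm whose orthogonal projection is the computed Lyapunov function. The rates are the same, and the hypotheses on the kernels and domains are weaker.
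\end{abstract}

\section{Introduction}

A Lyapunov function certifies that a region of phase space is attracted to an equilibrium. For a known differential equation, such a function can be computed by prescribing its orbital derivative at finitely many points and solving these conditions with radial basis functions \cite{Gie07,GieWen07}. Giesl, Hamzi, Rasmussen and Webster \cite{GHRW} extended the method to equations known only through noisy samples, and bounded the error in terms of the density of the data. Later kernel constructions, such as \cite{GHHLOSV,TanYe}, concern different algorithms, and we know of no other proof of the theorem of \cite{GHRW}.

The original proof estimates the fitted field in the supremum norm, through two intermediate approximations and results of Smale and Zhou \cite{SmaZho05,SmaZho07}. It recovers convergence of derivatives from a sampling inequality \cite{WenRie05}. It then follows the hitting time of a hypersurface through families of vector fields, and finally applies the collocation theorem of Giesl and Wendland \cite{GieWen07}.

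In this paper we make two changes. We estimate the fitted field in the Hilbert space norm from the start, so that convergence of derivatives is automatic. We also rescale the fitted field so that its hitting time does not depend on the data, so that there is nothing to follow. Together with an elementary lemma on functions with many zeros, this proves the theorem. The only outside tools are textbook ones: the Sobolev description of Wendland's spaces, Sobolev embedding, the spectral theorem, and smooth dependence of solutions of differential equations on initial values.

The ingredients have precedents. Comparing an integral operator with its discretisation is standard in learning theory \cite{SmaZho05,SmaZho07,DRC06}; see \cite{Lin24} for a version with quadrature weights. The change of time is the one used in Morse theory \cite[Theorem 3.1]{Mil63}. Lemma \ref{lem:zeros} is a H\"older version of the zeros lemma of \cite{NWW05}, proved by the norming set idea of \cite{JSW99}. Combining a zeros lemma with orthogonal projection is the method of \cite{GieWen07}, and comparing with an exact solution for the fitted field is the idea of \cite{GHRW}.

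\section{Setting of the Problem and Main Result}\label{sec:setting}

Let $\dot x=f^*(x)$, $x\in\R^d$, have an exponentially asymptotically stable equilibrium $\ox$ with basin of attraction $A(\ox)$, and put $A_0:=A(\ox)\setminus\{\ox\}$. Write $L_fu:=\langle\nabla u,f\rangle$ for the orbital derivative along a field $f$. The functions to be approximated are the Lyapunov functions $V$ and $T$ of \S\ref{sec:converse}, which satisfy
\begin{equation}\label{eq:VT}
L_{f^*}V=-p,\qquad L_{f^*}T=-\overline c,\qquad T|_\Gamma=\xi_T,
\end{equation}
where $\Gamma$ is a non-characteristic hypersurface.

The data are $y_i=f^*(x_i)+\eta_i$, $i=1,\dots,m$, at distinct sites $\bx=(x_i)$ in a compact set $X$ with $C^1$ boundary. The components $\eta_i^k$ are independent, with mean zero and variance at most $\sigma^2$. Fix a finite Borel measure $\rho$ on $X$ with full support that vanishes on hyperplanes. Let $w_i$ be the $\rho$-measure of the Voronoi cell $\mathcal V_i$ of $x_i$ in $X$, and $\|\bw\|^2:=\sum_iw_i^2$. The \emph{fill distance} of a finite subset of a compact set $Z$ is the largest distance from a point of $Z$ to that subset. We write $h_\bx$ for the fill distance of $\bx$ in $X$.

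The algorithm uses a parameter $\lambda>0$ and Wendland kernels $K^1,K^2$ with smoothness indices $k_1,k_2$. Put $\tau_j:=k_j+(d+1)/2$ and $\nu_j:=\lceil\tau_j\rceil$. As in \cite[Lemma 6.7]{GHRW}, the number $r\in(\frac12,1]$ denotes an exponent for which
\begin{equation}\label{eq:source}
f^{*,k}=L_{K^1}^{\,r}\zeta^k\quad\text{with }\zeta^k\in L^2_\rho(X),\qquad k=1,\dots,d,
\end{equation}
where $L_{K^1}$ is the integral operator on $L^2_\rho(X)$ with kernel $K^1$. Set
\[
\cE:=\frac{\|\bw\|}{\lambda\sqrt\delta}+\lambda^{r-\frac32}h_\bx+\lambda^{r-\frac12}.
\]

Let $\Omega\subset A(\ox)$ be compact, with $\emptyset\ne\cD:=\Omega\setminus B_\varepsilon(\ox)\subset X$. Call a compact set $Q$ \emph{regular} if there are $\gamma,t_0>0$ such that $Q\cap B_t(x)$ contains a ball of radius $\gamma t$ whenever $x\in Q$ and $0<t\le t_0$. Fix any regular $Q$ with
\[
\cD\subset Q\subset X\cap A_0,\qquad\text{and put}\qquad\Omega_V:=Q,\quad\Omega_T:=Q\cup\Gamma .
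\]
Such a set exists: since $X$ has $C^1$ boundary, we can attach to the points of $\cD$ small congruent cones inside $X$ and take the closure of their union. The collocation points are finite sets $\bq\subset Q$ and $\tilde\bq\subset\Gamma$, with fill distances $h_\bq$ in $Q$ and $h_{\tilde\bq}$ in $\Gamma$.

\begin{theorem}\label{thm:main}
Let $k_2\ge1$ and $k_1\ge\nu_2$, and let $f^*\in C^{\nu_1}(\R^d,\R^d)$ satisfy \eqref{eq:source}. There are $C,\cE_0>0$ with the following property. If $0<\delta<1$ and $\cE\le\cE_0$, then with probability at least $1-\delta$ the approximations $\hat V,\hat T$ of \S\ref{sec:algorithm} are well defined for all $\bq,\tilde\bq$, and
\begin{align}
\|L_{f^*}\hat V-L_{f^*}V\|_{L^\infty(\cD)}&\le C\|V\|_{W_2^{\tau_2}(\Omega_V)}\bigl(h_\bq^{k_2-\frac12}+\cE\bigr),\label{eq:mainV}\\
\|L_{f^*}\hat T-L_{f^*}T\|_{L^\infty(\cD)}&\le C\|T\|_{W_2^{\tau_2}(\Omega_T)}\bigl(h_\bq^{k_2-\frac12}+\cE\bigr),\label{eq:mainT}\\
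\|\hat T-T\|_{L^\infty(\Gamma)}&\le C\|T\|_{W_2^{\tau_2}(\Omega_T)}\,h_{\tilde\bq}^{k_2+\frac12}.\label{eq:mainG}
\end{align}
Neither constant depends on the data, $\lambda$, $\delta$, $\bq$ or $\tilde\bq$, and $C$ does not depend on $p$, $\overline c$ or $\xi_T$.
\end{theorem}

This contains \cite[Theorem 2.1]{GHRW}, as we now check.

\begin{itemize}
\item \emph{Smoothness.} That theorem takes $k_1=k_2+d+2$ with $k_2\ge1$ for odd $d$, and $k_1=k_2+d+3$ with $k_2\ge2$ for even $d$. In both cases $k_1\ge\nu_2$.
\item \emph{Domains.} The sets $\Omega_V$ and $\Omega_T\supset\Gamma$ used there are Lipschitz domains in $A_0$, taken to lie in $X$. Each is an admissible choice of $Q$.
\item \emph{Smallness.} The proof there takes
\begin{equation}\label{eq:lambda}
\lambda=\bigl(\max\{\|\bw\|,h_\bx^{2/(3-2r)}\}\bigr)^{2/(2r+1)},
\end{equation}
with $\|\bw\|$ and $h_\bx$ small in terms of $\delta$ \cite[Lemmas 7.5 and 7.7]{GHRW}. For $h_\bx\le1$ this choice gives $\cE\le3\delta^{-1/2}\max\{\|\bw\|,h_\bx\}^{(2r-1)/(2r+1)}$, so $\cE\le\cE_0$ holds in that regime.
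\end{itemize}
In \cite{GHRW}, condition \eqref{eq:source} and the restrictions on $\lambda$ and $\delta$ appear in the lemmas rather than in the statement of the theorem. Remark \ref{rem:hyp} shows that they cannot be omitted.

In \S\ref{sec:converse} and \S\ref{sec:spaces} we introduce the Lyapunov functions and the function spaces, and in \S\ref{sec:algorithm} we recall the algorithm. The fitted field is estimated in \S\ref{sec:errorf}, and the proof is completed in \S\ref{sec:proof}. Throughout, $C$ may change from line to line.

\section{Converse theorems for Lyapunov functions}\label{sec:converse}

\begin{definition}
A compact set $\Gamma\subset A_0$ is a \emph{non-characteristic hypersurface} if it meets every orbit in $A_0$ and $\Gamma=H^{-1}(0)$ for some $H\in C^{\nu_1}(\R^d)$ with $L_{f^*}H<0$ on $\Gamma$.
\end{definition}

Small level sets of a quadratic Lyapunov function for the linearisation at $\ox$ are examples. We fix one such $\Gamma$, together with $\overline c>0$ and $\xi_T\in C^{\nu_1}(\Gamma)$. We also fix $p\in C^{\nu_1}(\R^d)$ with $p(\ox)=0$ and $p(x)\ge\alpha(|x-\ox|)$, where $\alpha$ is continuous and strictly increasing with $\alpha(0)=0$. By the classical converse theorems \cite{Gie07,GieHaf15}, the equations \eqref{eq:VT} have solutions $V\in C^{\nu_1}(A(\ox))$ and $T\in C^{\nu_1}(A_0)$. These results serve only to define $V$ and $T$.

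The following standard function (cf.\ \cite[Theorem 2.38]{Gie07}) will be our clock.

\begin{lemma}\label{lem:clock}
There is $\theta\in C^{\nu_1}(A_0)$ such that $L_{f^*}\theta<0$, $\theta^{-1}(0)=\Gamma$, and $\{|\theta|\le R\}$ is compact for every $R$.
\end{lemma}

\begin{proof}
The bounded field $f^*/(1+|f^*|^2)$ has a complete flow $\varphi_t$ with the same orbits as $f^*$. For $x\in A_0$, the function $t\mapsto H(\varphi_t(x))$ has a zero, and has negative derivative at each zero. So it has exactly one zero $\theta(x)$, which is $C^{\nu_1}$ in $x$ by the implicit function theorem. From $\theta(\varphi_t(x))=\theta(x)-t$ we get $L_{f^*}\theta<0$. Finally, $\{|\theta|\le R\}$ is the image of $[-R,R]\times\Gamma$ under the flow.
\end{proof}

\section{Function spaces and an approximation lemma}\label{sec:spaces}

\subsection{Reproducing kernel Hilbert spaces}

Let $\cH_j$ be the reproducing kernel Hilbert space of $K^j$ on all of $\R^d$, with norm $\|\cdot\|_{K^j}$. Thus $u(x)=\langle u,K^j_x\rangle_{K^j}$, where $K^j_x:=K^j(\cdot,x)$. For $k_j\ge1$ we have $\cH_j=W_2^{\tau_j}(\R^d)$ with equivalent norms \cite[Theorem 10.35]{Wen05}. Since $\tau_j-d/2=k_j+\frac12$, the Sobolev embedding theorem gives
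\begin{equation}\label{eq:embed}
\|u\|_{C^{k_j,1/2}(\R^d)}\le C\|u\|_{K^j}.
\end{equation}
All $C^k$ and H\"older norms include the suprema of the lower derivatives. For vector fields we use the product Hilbert space $\cH_1^d$.

For compact $Z$, the norm $\|u\|_{W_2^{\tau}(Z)}$ is the infimum of the $W_2^\tau(\R^d)$-norms of the extensions of $u|_Z$. On a Lipschitz domain it is equivalent to the intrinsic norm, by the Sobolev extension theorem.

\subsection{Functions with many zeros}

\begin{lemma}\label{lem:zeros}
Let $j\ge0$ be an integer, and let $Z$ be a regular compact set or a compact $C^{j+1}$ hypersurface without boundary. If $u\in C^{j,1/2}(\R^d)$ vanishes on a finite subset of $Z$ with fill distance $h$, then
\[
\|u\|_{L^\infty(Z)}\le Ch^{j+\frac12}\|u\|_{C^{j,1/2}(\R^d)},\qquad C=C(Z,j).
\]
\end{lemma}

\begin{proof}
Put $s=j+\frac12$ and normalise $\|u\|_{C^{j,1/2}}=1$. We may assume that $h$ is positive and small, since $|u|\le1$. Let $|u|$ attain its maximum $M$ over $Z$ at $x$, and let $P$ be the Taylor polynomial of degree $j$ at $x$. Then $|u-P|\le Ct^s$ on $B_t(x)$.

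Suppose $Z$ is regular and $t\le t_0$. Then $|P|\le M+Ct^s$ on a ball of radius $\gamma t$ inside $B_t(x)$. Rescale this ball to the unit ball. Since all norms on polynomials of degree at most $j$ are equivalent, we obtain
\[
|\nabla P|\le C_1t^{-1}(M+Ct^s)\quad\text{on }B_t(x),
\]
with $C_1=C_1(d,j,\gamma)\ge1$. Take $t=2C_1h$ and a zero $q$ of $u$ with $|q-x|\le h$. Then
\[
M=|P(x)|\le|P(q)|+h\sup_{B_t(x)}|\nabla P|\le Ct^s+\tfrac12(M+Ct^s),
\]
so $M\le3Ct^s$.

If $Z$ is a hypersurface, then near $x$ it is a graph over a ball in its tangent plane. By compactness, the radius of the ball and the $C^{j+1}$ bound of the graph can be chosen independently of $x$. Pull $u$ back to this ball and argue as before with $\gamma=1$, noting that projection onto the plane does not increase distances. (If $d=1$, then $Z$ is finite and small $h$ means $h=0$.)
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

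Both stages are those of \cite[\S5]{GHRW}, where our $g$ is called $f_{\mathbf z,\lambda}$.

\begin{algorithm}[Approximation of $f^*$]
Let $A_\bx=(K^1(x_i,x_j))_{i,j}$ and $D_w=\operatorname{diag}(w_i)$. For $k=1,\dots,d$, solve
\[
(A_\bx D_wA_\bx+\lambda A_\bx)a^k=A_\bx D_wy^k
\]
and put $g^k:=\sum_ia_i^kK^1_{x_i}$.
\end{algorithm}

Since $A_\bx$ is positive definite, the system has a unique solution and is equivalent to
\begin{equation}\label{eq:normal}
w_ig^k(x_i)+\lambda a^k_i=w_iy^k_i,\qquad i=1,\dots,m.
\end{equation}

\begin{algorithm}[Approximation of $V$ and $T$]
For $V$, impose the conditions $L_gu(q)=-p(q)$, $q\in\bq$. For $T$, impose $L_gu(q)=-\overline c$, $q\in\bq$, and $u(q)=\xi_T(q)$, $q\in\tilde\bq$. Write the conditions as $\ell_i(u)=\beta_i$. The approximation $\hat V$, respectively $\hat T$, is the linear combination of the functions $\ell_i^yK^2(\cdot,y)$ that satisfies them.
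\end{algorithm}

By \eqref{eq:embed} the functionals $\ell_i$ are continuous on $\cH_2$, and $\ell_i^yK^2(\cdot,y)$ are their Riesz representers. If $g$ has no zero in $\bq$, they are linearly independent, because the values and gradients of a test function can be prescribed at finitely many points. Their Gram matrix is then invertible, and the output $\hat U$ is well defined. If $u\in\cH_2$ satisfies the same conditions, then $u-\hat U$ is orthogonal to the representers, and hence to $\hat U$. Therefore
\begin{equation}\label{eq:proj}
\|\hat U\|_{K^2}^2+\|u-\hat U\|_{K^2}^2=\|u\|_{K^2}^2 .
\end{equation}

\section{Error estimate for the vector field}\label{sec:errorf}

\begin{lemma}\label{lem:field}
There is $F\in\cH_1^d$, independent of the data and equal to $f^*$ on $X$, such that for all $\lambda>0$ and $0<\delta<1$ we have $\|g-F\|_{K^1}\le C\cE$ with probability at least $1-\delta$.
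\end{lemma}

\begin{proof}
Let $J:\cH_1\to L^2_\rho(X)$ be restriction, so that $JJ^*=L_{K^1}$. Define positive semidefinite operators on $\cH_1$ by
\[
G:=J^*J,\qquad G_\bx u:=\sum_iw_iu(x_i)K^1_{x_i}.
\]
The Voronoi cells partition $X$ up to a $\rho$-null set, and $|x-x_i|\le h_\bx$ on $\mathcal V_i$. So by \eqref{eq:embed},
\[
\bigl|\langle(G-G_\bx)u,u\rangle_{K^1}\bigr|=\Bigl|\sum_i\int_{\mathcal V_i}\bigl(u(x)^2-u(x_i)^2\bigr)\,d\rho(x)\Bigr|\le Ch_\bx\|u\|_{K^1}^2 .
\]
Since $G-G_\bx$ is self-adjoint, $\|G-G_\bx\|\le Ch_\bx$.

Put $s=r-\frac12$. The polar decomposition $J=WG^{1/2}$ gives $L_{K^1}^r=WG^rW^*=JG^sW^*$. By \eqref{eq:source}, the function $F^k:=G^sW^*\zeta^k$ therefore equals $f^{*,k}$ $\rho$-almost everywhere, and hence everywhere on $X$ by continuity. As $\lambda t^s/(t+\lambda)\le\lambda^s$ for $t\ge0$, the spectral theorem gives, with operators acting componentwise,
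\[
\|\lambda(G+\lambda)^{-1}F\|_{K^1}\le C\lambda^s .
\]

Multiply \eqref{eq:normal} by $K^1_{x_i}$ and sum over $i$. This gives $(G_\bx+\lambda)g=G_\bx F+N$, where $N:=\sum_iw_i\eta_iK^1_{x_i}$. Hence $g-F=(G_\bx+\lambda)^{-1}(N-\lambda F)$, and by the resolvent identity
\[
g-F=(G_\bx+\lambda)^{-1}N-\bigl[I+(G_\bx+\lambda)^{-1}(G-G_\bx)\bigr]\lambda(G+\lambda)^{-1}F .
\]
Since $\|(G_\bx+\lambda)^{-1}\|\le1/\lambda$, we obtain
\[
\|g-F\|_{K^1}\le\lambda^{-1}\|N\|_{K^1}+C(1+h_\bx/\lambda)\lambda^s .
\]
The noise is independent and centred, so $\mathbb E\|N\|_{K^1}^2\le d\sigma^2K^1(0,0)\|\bw\|^2$. By Markov's inequality, $\|N\|_{K^1}\le C\|\bw\|/\sqrt\delta$ with probability at least $1-\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $U$ be either $V$ or $T$, and put $n:=\nu_2$. Note that $\nu_1\ge k_1+1\ge n+1$, so $U$, $\theta$ and $f^*$ are of class $C^{n+1}$. We first correct $U$ so that it solves its equation for a perturbed field.

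\begin{lemma}\label{lem:correct}
There are $\varepsilon_0,C_U>0$ such that the following holds whenever $\|e\|_{C^n(\R^d)}\le\varepsilon_0$. The field $f:=f^*+e$ has no zero in $Q$, and there is $v\in\cH_2$ with
\[
L_f(U+v)=L_{f^*}U\ \text{ on }Q,\qquad v=0\ \text{ on }\Gamma,\qquad\|v\|_{K^2}\le C_U\|e\|_{C^n}.
\]
\end{lemma}

\begin{proof}
Take $\theta$ from Lemma \ref{lem:clock} and $R$ with $|\theta|<R$ on $Q$. The set $S:=\{|\theta|\le R\}$ is compact. So for small $\varepsilon_0$, the function $a:=-L_f\theta$ is bounded below on $S$ by a positive constant independent of $e$. In particular $f\ne0$ on $Q$. In a neighbourhood of $S$ define
\[
b:=f/a,\qquad\psi:=(L_eU)/a.
\]
Then $\|b\|_{C^n(S)}\le C$ and $\|\psi\|_{C^n(S)}\le C_U\|e\|_{C^n}$.

Since $L_b\theta=-1$, the flow $\phi_t$ of $b$ satisfies $\theta(\phi_t(x))=\theta(x)-t$. Thus the solution starting at $x\in S$ stays in $S$ until it reaches $\Gamma$, and it does so at time $\theta(x)$, whatever $e$ is. For $|\theta(x)|<R$ put
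\[
v_0(x):=\int_0^{\theta(x)}\psi(\phi_t(x))\,dt .
\]
This vanishes on $\Gamma$. Differentiating $v_0(\phi_s(x))=\int_s^{\theta(x)}\psi(\phi_t(x))\,dt$ at $s=0$ gives $L_bv_0=-\psi$. After multiplication by $a$ this reads $L_fv_0=-L_eU$, that is, $L_f(U+v_0)=L_{f^*}U$.

The map $(t,x)\mapsto\phi_t(x)$ is $C^n$. By the variational equations and Gronwall's inequality, its derivatives up to order $n$ along these orbit segments are bounded in terms of $R$ and $\|b\|_{C^n(S)}$. The chain rule therefore gives $\|v_0\|_{C^n}\le C\|\psi\|_{C^n(S)}$.

Finally, fix $\chi\in C_c^\infty(\{|\theta|<R\})$ equal to $1$ near $Q$, and set $v:=\chi v_0$. Since $v$ is supported in $S$ and $\tau_2\le n$, we have $\|v\|_{K^2}\le C\|v\|_{C^n}\le C_U\|e\|_{C^n}$, after enlarging $C_U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Work on the event of Lemma \ref{lem:field}, put $e:=g-F$, and take $\cE_0\le1$. Then $g=f^*+e$ on $X$. By \eqref{eq:embed} and $k_1\ge n\ge k_2$,
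\begin{equation}\label{eq:eg}
\|e\|_{C^n(\R^d)}\le C\cE,\qquad\|g\|_{C^{k_2}(\R^d)}\le C .
\end{equation}
Let $\mu:=\|U\|_{W_2^{\tau_2}(\Omega_U)}$, which is positive because $L_{f^*}U\ne0$ on $Q$. Choose $\cE_0$ so small that, for both choices of $U$, Lemma \ref{lem:correct} applies and gives $\|v\|_{K^2}\le\mu$. Then $g$ has no zero in $Q$, so the approximation $\hat U$ is well defined.

Let $\tilde U\in\cH_2$ extend $U|_{\Omega_U}$ with $\|\tilde U\|_{K^2}\le C\mu$. As $Q$ is the closure of its interior, $\nabla\tilde U=\nabla U$ on $Q$. Hence $u:=\tilde U+v$ satisfies $L_gu=L_{f^*}U$ on $Q$, and also $u=T$ on $\Gamma$ if $U=T$. So $u$ satisfies all the collocation conditions, and \eqref{eq:proj} and \eqref{eq:embed} give
\begin{equation}\label{eq:bound}
\|\hat U\|_{C^{k_2,1/2}(\R^d)}+\|\hat U-u\|_{C^{k_2,1/2}(\R^d)}\le C\mu .
\end{equation}

On $Q\supset\cD$ we have
\[
L_{f^*}\hat U-L_{f^*}U=L_g(\hat U-u)-L_e\hat U .
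\]
By \eqref{eq:eg} and \eqref{eq:bound}, the second term on the right is at most $C\mu\cE$ in absolute value, and the first has $C^{k_2-1,1/2}(\R^d)$-norm at most $C\mu$. The first term also vanishes on $\bq$, so Lemma \ref{lem:zeros} bounds it on $Q$ by $C\mu h_\bq^{k_2-1/2}$. This proves \eqref{eq:mainV} and \eqref{eq:mainT}.

On $\Gamma$ we have $\hat T-T=\hat T-u$, which vanishes on $\tilde\bq$. Lemma \ref{lem:zeros} with $j=k_2$, together with \eqref{eq:bound}, gives \eqref{eq:mainG}.
\end{proof}

\begin{remark}\label{rem:hyp}
The hypotheses made explicit in \S\ref{sec:setting} cannot be omitted. Let $d=1$ and $q\in\bq\cap\cD$. Then $\hat V'(q)=-p(q)/g(q)$, so the error in \eqref{eq:mainV} is at least $p(q)\,|f^*(q)/g(q)-1|$.

(i) \emph{The parameter $\lambda$ must be restricted.} For fixed exact data and $\lambda\to\infty$ we have $g(q)=O(1/\lambda)$. The error then grows at least like $\lambda$, whereas $\cE=O(\lambda^{1/2})$.

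(ii) \emph{The required density must depend on $\delta$.} For fixed dense sites, fixed $\lambda$ and Gaussian noise, $g(q)$ is a non-degenerate Gaussian variable. For some $c>0$ and all small $\delta$, the error then exceeds $c/\delta$ with probability greater than $\delta$, whereas $\cE=O(\delta^{-1/2})$.

(iii) \emph{Smoothness of $f^*$ does not replace \eqref{eq:source}.} Fix $r$ and $\delta$, let $q\ne0=\ox$ be interior to an interval $X$, and let $d\rho=\exp(-1/|x-q|)\,dx$. Take exact data at $m$ equally spaced sites, $h_\bq\le1/m$, and $\lambda$ from \eqref{eq:lambda}. Then $\lambda\asymp m^{-1/(2r+1)}$, and \eqref{eq:mainV} would force $f^*(q)-g(q)=O(m^{-\beta})$ for some $\beta>0$.

Now $\Lambda_m(f^*):=f^*(q)-g(q)$ is linear in $f^*$, and $|g(q)|\le C\lambda^{-1}\sum_iw_i|f^*(x_i)|$. A bump of height one and radius $1/\log m$ centred at $q$ has $C^{\nu_1}$-norm $O(\log^{\nu_1}m)$. For this bump the last sum is $O(1/m)$, so $\Lambda_m$ takes a value tending to $1$. By the uniform boundedness principle, $m^\beta\Lambda_m(\omega)$ is unbounded for some small $\omega\in C^{\nu_1}$ supported near $q$. Hence \eqref{eq:mainV} fails for at least one of the fields $-x$ and $-x+\omega(x)$.
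\end{remark}

\end{document}
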